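\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}
\newcommand{\shn}{\operatorname{sh}}
\newcommand{\gfour}{g_4^{\mathrm{top}}}
\newcommand{\galg}{g_{\mathrm{alg}}}

\title{Shaking Numbers of Cables via Surgery Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
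We give a short proof of Shen's theorems on the topological shaking numbers of $(n,1)$-cables by pushing surgery curves through the bands of a fusion. The cabling step reduces to the fact that $(1-t)(1-t^n)$ divides $(1-t^n)^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

For a knot $K\subset S^3$ and an integer $n$, the trace $X_n(K)$ is the union of $B^4$ and an $n$-framed $2$-handle attached along $K$. Write $C$ for the cocore of this handle. A \textit{generating surface} is a closed, connected, oriented, locally flat surface in $X_n(K)$ that is transverse to $C$ and generates $H_2(X_n(K);\Z)$. The \textit{topological $n$-shaking number} $\shn_n(K)$ is the least number of points in which a generating sphere meets $C$, and is infinite if there is no such sphere. More generally, the \textit{genus-intersection profile} $\cP_n(K)\subset\Z_{\ge0}^2$ consists of the pairs $(g,r)$ for which some generating surface of genus $g$ meets $C$ in exactly $2r+1$ points.

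Feller-Miller-Nagel-Orson-Powell-Ray showed that $\shn_1(J)\le 2\galg(J)+1$ when $\Arf(J)=0$ \cite[Proposition 8.8]{FMNOPR}. Here $\galg(J)$ is the algebraic genus of \cite{FL18}: the least $h$ such that, for some Seifert surface $F$ of $J$, the Seifert form restricts on a subgroup of corank $2h$ in $H_1(F;\Z)$ to a form with Alexander polynomial one. It is at most the Seifert genus $g_3(J)$. They also showed that the $n$-trace of the $(n,1)$-cable $C_{n,1}(J)$ of such a knot contains a generating sphere with cyclic complement group \cite[Corollary 2.1]{FMNOPR}, but without a bound on its intersections with $C$. Shen recently supplied the bound and deduced the following theorem. An overline on a knot denotes its mirror image.

\begin{theorem}[{Shen \cite[Theorem 1.1]{Shen}}]\label{realization}
    For integers $n\neq0$ and $k\ge0$, let $K_{n,k}$ be $C_{n,1}(\#^k5_2)$ if $n>0$ and $\overline{C_{|n|,1}(\#^k5_2)}$ if $n<0$. Then
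    \[
        \gfour(K_{n,k})=k,\qquad \shn_n(K_{n,k})=2k+1,\qquad
        \cP_n(K_{n,k})=\{(g,r)\in\Z_{\ge0}^2\mid g+r\ge k\},
    \]
    where $\gfour$ is the topological slice genus. Some generating sphere that attains the shaking number has complement with fundamental group $\Z/|n|\Z$.
\end{theorem}

We give a simpler proof. The difficulty lies in the upper bound, which we prove in the following form. Let $U$ denote the unknot.

\begin{theorem}\label{main-satellites}
    Let $J$ be a knot with $\Arf(J)=0$, let $P$ be a satellite pattern of winding number $w\ge1$ with $\Delta_{P(U)}=1$, and let $n$ be a positive or negative divisor of $w$. Then $X_n(P(J))$ contains a generating sphere $S$ with
    \[
        |S\cap C|=2\galg(J)+1,\qquad \pi_1(X_n(P(J))\setminus S)\cong\Z/|n|\Z.
    \]
    In particular, $\shn_n(P(J))\le2\galg(J)+1\le2g_3(J)+1$.
\end{theorem}

Shen's general bound \cite[Theorem 1.2]{Shen} consists of the cases $C_{w,1}(J)$ with $n=w$ and $\overline{C_{w,1}(J)}=C_{w,-1}(\overline J)$ with $n=-w$. The other cases need no extra work.

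The proof in \cite{Shen} starts from Seifert matrices for the cable and for a link of its parallel copies. It finds an Alexander-trivial summand by means of two determinant identities \cite[Theorems 3.2 and 3.4]{Shen}, the second of which needs an isotropy condition, and then realizes this summand by a subsurface. We use none of these steps. Instead, we obtain $K$ by surgery from a knot with Alexander polynomial one, so that $\Delta_K$ is the determinant of the equivariant linking matrix $A$ of the surgery curves. We join $2k+1$ parallel $n$-framed copies of $K$ by the obvious bands and push the surgery curves through those bands. By a count of four intersection points, this replaces $A$ with
\begin{equation}\label{eq:move}
    A+z_nXY^*+\overline{z_n}\,YX^*,\qquad z_n=(1-t)(1-t^n),
\end{equation}
where $X$ and $Y$ are arbitrary Laurent-polynomial matrices with $k$ columns. For the companion $J$ at framing one, with $k=\galg(J)$, a change of basis shows that \eqref{eq:move} can be made invertible. Passing to $P(J)$ substitutes $t^w$ for $t$, and the solution survives because $z_n$ divides $z_1(t^w)=(1-t^w)^2$.

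The new ingredients are the realization of \eqref{eq:move} in Proposition \ref{fusion} and its use through Lemma \ref{matrix}. Surgery presentations of the Alexander module go back to Levine and Rolfsen \cite{Levine65,Rolfsen}. The idea of carrying null-homologous surgeries from a companion to its satellites is taken from McCoy \cite{McCoy}. The substitution $t\mapsto t^w$ is that of Livingston-Melvin \cite{LM}, which Feller-Lewark \cite{FL24} use in a similar way. As in \cite{FMNOPR,Shen}, the sphere ultimately comes from Freedman's theorem and the lower bounds come from signatures.

Throughout, $\Lambda=\Z[t,t^{-1}]$ carries the involution $\bar t=t^{-1}$, a star denotes the conjugate transpose, and $\doteq$ is equality up to a unit of $\Lambda$. Empty matrices have determinant one.

\vspace{6pt}
\paragraph{Organization}
Section \ref{sec:surfaces} recalls two standard facts about generating surfaces. Section \ref{sec:fusions} realizes \eqref{eq:move} geometrically. Section \ref{sec:cables} proves both theorems, and Section \ref{sec:scope} comments on the limits of the method.

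\section{Generating surfaces}\label{sec:surfaces}

The \textit{shaking} $S_{2k+1,n}(K)$ consists of $2k+1$ parallels of $K$ in the $n$-framing, of which $k$ have their orientation reversed. A \textit{fusion} of this link is a knot obtained from it by oriented band moves along $2k$ disjoint bands. Both lemmas in this section are known; compare \cite[Theorem 1]{FL18}, \cite[Section 8]{FMNOPR}, and \cite[Proposition 2.2 and Corollary 3.3]{Shen}. We include the proofs.

\begin{lemma}\label{sphere}
    If $S_{2k+1,n}(K)$ has a fusion $K'$ with $\Delta_{K'}=1$, then $X_n(K)$ contains a generating sphere $S$ with $|S\cap C|=2k+1$ and $\pi_1(X_n(K)\setminus S)\cong\Z/n\Z$.
\end{lemma}

\begin{proof}
By Freedman's theorem \cite[Theorem 11.7B]{FQ}, a knot with Alexander polynomial one bounds a locally flat disk in the $4$-ball whose complement has fundamental group $\Z$. Take such a disk for $K'$, and add a collar $S^3\times[0,1]$ containing the $2k$ saddles given by the bands. We obtain a connected planar surface $\Sigma\subset B^4$ bounded by the shaking. Each saddle adds a $2$-handle to the exterior \cite[Section 6.2]{GS}. So $\pi_1(B^4\setminus\Sigma)$ is cyclic, and hence equals $H_1(B^4\setminus\Sigma;\Z)=\Z$, generated by a meridian.

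Cap $\Sigma$ with the parallel cores $D^2\times Z$ of the $2$-handle, where $|Z|=2k+1$. The resulting sphere $S$ meets $C$ in $2k+1$ points and algebraically once. Its complement is obtained from $B^4\setminus\Sigma$ by attaching $D^2\times(D^2\setminus Z)$ along $S^1\times(D^2\setminus Z)$. The effect on $\pi_1$ is to kill the $S^1$-factor, whose linking number with the shaking is $(k+1)n-kn=n$.
\end{proof}

\begin{lemma}\label{profile}
    Let $(g,r)\in\cP_n(K)$. Then $\cP_n(K)$ contains $(g+1,r)$ and $(g,r+1)$, and it contains $(g+1,r-1)$ if $r\ge1$. Moreover, $g+r\ge\gfour(K)$.
\end{lemma}

\begin{proof}
Take a generating surface for $(g,r)$. By transversality, we may isotope it to meet the $2$-handle in $2r+1$ parallel cores. Adding a trivial handle gives $(g+1,r)$, and a finger move through $C$ gives $(g,r+1)$. If $r\ge1$, two of the intersection points have opposite signs, and tubing along an arc in $C$ between them gives $(g+1,r-1)$. After $r$ such tubings the surface has genus $g+r$ and meets $C$ once. Deleting a neighborhood of $C$ leaves a surface of that genus in $B^4$ with boundary $K$.
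\end{proof}

\section{Surgery presentations and fusions of shakings}\label{sec:fusions}

\subsection{Surgery presentations and their transfer to satellites}
Let $K_0$ be a knot with $\Delta_{K_0}=1$. The infinite cyclic cover of $S^3\setminus K_0$ has $H_1=H_2=0$, so linking numbers are defined in it. An oriented curve $\gamma$ with $\lk(\gamma,K_0)=0$ lifts to this cover, and we fix a lift $\tilde\gamma$. For two disjoint such curves, the equivariant linking number is
\[
    \lambda(\gamma,\delta)=\sum_{i\in\Z}\lk(\tilde\gamma,t^i\tilde\delta)\,t^i\in\Lambda.
\]
It is Hermitian, is $\Lambda$-linear in $\tilde\gamma$, and equals $\lk(\gamma,\delta)$ at $t=1$. For a framed curve, $\lambda(\gamma,\gamma)$ is defined using the push-off.

A \textit{surgery presentation} of a knot $K$ consists of such a knot $K_0$ and a framed link $\Gamma=\gamma_1\cup\dots\cup\gamma_d$ in its complement, with every $\lk(\gamma_a,K_0)=0$, such that surgery on $\Gamma$ turns $(S^3,K_0)$ into $(S^3,K)$. Its \textit{matrix} is $A=(\lambda(\gamma_a,\gamma_b))$. Since the linking numbers with $K_0$ vanish, the surgery carries the $n$-framing of $K_0$ to the $n$-framing of $K$ for every $n$.

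\begin{lemma}\label{presentation}
    Suppose that $K$ has a surgery presentation with matrix $A(t)$.
    \begin{enumerate}[label=(\alph*)]
        \item One has $\Delta_K\doteq\det A$.
        \item If $P$ is a pattern of winding number $w\ge1$ with $\Delta_{P(U)}=1$, then $P(K)$ has a surgery presentation with matrix $A(t^w)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
Remove the preimage of $\Gamma$ from the infinite cyclic cover. The first homology of what remains is the free $\Lambda$-module on the meridians of the $\tilde\gamma_a$. Surgery kills the framing curves, whose classes are the rows of $A$. So $A$ presents the Alexander module of $K$, which proves (a).

For (b), surgery on $\Gamma$ turns $P(K_0)$ into $P(K)$, and $\Delta_{P(K_0)}(t)\doteq\Delta_{P(U)}(t)\Delta_{K_0}(t^w)=1$ by \cite[Theorem 6.15]{Lickorish}. In the infinite cyclic cover for $P(K_0)$, the preimage of the exterior of $K_0$ consists of $w$ copies of the infinite cyclic cover of that exterior. They are permuted cyclically by $t$, and $t^w$ acts on each as the generating deck transformation. Choose all the lifts $\tilde\gamma_a$ in one copy. They bound chains there, so their matrix is $A(t^w)$.
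\end{proof}

\subsection{The standard fusion}
Fix $n\in\Z$, $k\ge0$, and a knot $K_0$ with $\Delta_{K_0}=1$. Use the $n$-framing to identify a tubular neighborhood $\nu$ of $K_0$ with $S^1\times\R^2$, with coordinates $(\theta,s,u)$. In the annulus $\{u=0\}=S^1\times\R$, the circles $s=0,1,\dots,2k$ with alternating orientations form the shaking $L_0=S_{2k+1,n}(K_0)$.

Choose disjoint closed arcs $\alpha_1,\dots,\alpha_{2k}\subset S^1$. Divide the strip $S^1\times[l-1,l]$ into the band $\beta_l=\alpha_l\times[l-1,l]$ and a complementary closed disk $D_l$. Let $K_0'$ be the fusion of $L_0$ along $\beta_1,\dots,\beta_{2k}$; see Figure \ref{fig:fusion}. It is a simple closed curve in the annulus and is homologous to $K_0$, so it is isotopic to $K_0$ within $\nu$.

Let $c_l$ be a small circle around the band $\beta_l$ in the level $s=l-\frac12$, framed by the $s$-direction. It bounds a small flat disk in that level, which cuts across $\beta_l$ but misses $L_0$. Put $x_i=c_{2i-1}$ and $y_i=c_{2i}$ for $1\le i\le k$.

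\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
    \fill[gray!20] (0,0) rectangle (2,1);
    \fill[gray!20] (3,0) rectangle (9,1);
    \fill[gray!20] (6,1) rectangle (7,1.5);
    \draw[dotted] (0,-0.3)--(0,2.3);
    \draw[dotted] (9,-0.3)--(9,2.3);
    \draw[very thick] (0,0)--(2,0)--(2,1)--(0,1);
    \draw[very thick] (9,1)--(7,1)--(7,2)--(9,2);
    \draw[very thick] (0,2)--(6,2)--(6,1)--(3,1)--(3,0)--(9,0);
    \draw[thick,dashed] (1.6,0.5)--(3.4,0.5);
    \draw[thick,dashed] (5.6,1.5)--(7.4,1.5);
    \fill (1.6,0.5) circle (1.7pt);
    \fill (3.4,0.5) circle (1.7pt);
    \fill (5.6,1.5) circle (1.7pt);
    \fill (7.4,1.5) circle (1.7pt);
    \node[right] at (3.4,0.5) {$x_1$};
    \node[right] at (7.4,1.5) {$y_1$};
    \node at (2.5,0.2) {$\beta_1$};
    \node at (6.5,1.8) {$\beta_2$};
    \node at (6.5,0.5) {$D_1$};
    \node at (2.5,1.5) {$D_2$};
    \node[left] at (0,0) {$s=0$};
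    \node[left] at (0,1) {$s=1$};
    \node[left] at (0,2) {$s=2$};
\end{tikzpicture}
\caption{The knot $K_0'$ in the annulus $\{u=0\}$ for $k=1$, with the dotted sides identified. The disk $F_1$ is shaded. The circles $x_1$ and $y_1$ are seen edge-on and pierce the page at the dots.}
\label{fig:fusion}
\end{figure}

\begin{lemma}\label{circles}
    Each $x_i$ and each $y_i$ bounds a disk in $\nu\setminus K_0'$. In the complement of $K_0'$,
    \[
        \lambda(x_i,x_j)=\lambda(y_i,y_j)=0,\qquad \lambda(x_i,y_j)=z_nT_{ij}
    \]
    for an invertible $k\times k$ matrix $T$ over $\Lambda$.
\end{lemma}

\begin{proof}
The part of $K_0'$ in $\{s\le2j-\frac12\}$, together with an arc across $\beta_{2j}$, bounds the disk
\[
    F_j=(D_1\cup\beta_2\cup D_3\cup\dots\cup D_{2j-1}\cup\beta_{2j})\cap\{s\le2j-\tfrac12\}.
\]
Let $N_j$ be a thin regular neighborhood of $F_j$ in $\{s\le2j-\frac12\}$. The frontier of $N_j$ in this region is a disk $E_j$ disjoint from $K_0'$. It consists of a copy of $F_j$ in $\{u>0\}$ and a copy in $\{u<0\}$, joined around $K_0'$. After shrinking $y_j$ in its level, we have $\partial E_j=y_j$.

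The disk $E_j$ misses every $c_l$ with $l>2j$, as well as the push-off of $y_j$. Hence $\lambda(x_i,y_j)=0$ for $i>j$. Likewise $\lambda(y_i,y_j)=0$ for $i\ge j$, and so for all $i,j$. Reversing the $s$-direction exchanges the roles of the odd and even circles. The same construction therefore gives disks for the $x_i$ and shows that $\lambda(x_i,x_j)=0$.

Now let $i\le j$. The circle $x_i$ pierces $F_j$ at two points $p,q\in D_{2i-1}$, one on each side of $\beta_{2i-1}$. It therefore meets $E_j$ in four points, in the order $p^-,p^+,q^+,q^-$, where the superscript is the sign of $u$. Each contributes a signed power of $t$ to $\lambda(x_i,y_j)$. The signs alternate, because $x_i$ alternately enters and leaves $N_j$. From one point to the next, the exponent changes by the linking number of $K_0'$ with a loop that follows $x_i$ and returns in $E_j$.
\begin{itemize}
    \item From $p^-$ to $p^+$, the loop lies in $N_j$ and crosses $F_j$ once. It is a meridian of $K_0'$, with linking number $e=\pm1$.
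    \item From $p^+$ to $q^+$, the loop stays in $\{u>0\}$ and runs once around $S^1$, over $\beta_{2i-1}$ and then over $D_{2i-1}$. As $K_0'$ is homologous to $K_0$ in $\{u=0\}$, the linking number is $m=\pm n$.
    \item From $q^+$ to $q^-$, the loop lies in $N_j$ and crosses $F_j$ once in the opposite direction, so the linking number is $-e$.
\end{itemize}
Thus
\[
    \lambda(x_i,y_j)\doteq1-t^e+t^{e+m}-t^m=(1-t^e)(1-t^m)\doteq z_n.
\]
We may therefore take $T$ to be triangular with units on the diagonal.
\end{proof}

\subsection{Pushing surgery curves through the bands}
The circles $c_l$ are trivial in the complement of $L_0$, but they link one another equivariantly in the complement of $K_0'$. Adding them to the surgery curves changes the fusion without changing the shaking.

\begin{proposition}\label{fusion}
    Suppose that $K$ has a surgery presentation with $d\times d$ matrix $A$, and let $X$ and $Y$ be $d\times k$ matrices over $\Lambda$. Then $S_{2k+1,n}(K)$ has a fusion $K'$ with
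    \[
        \Delta_{K'}\doteq\det\bigl(A+z_nXY^*+\overline{z_n}\,YX^*\bigr).
    \]
\end{proposition}

\begin{proof}
Let $(K_0,\Gamma)$ be the presentation, and build the standard fusion $K_0'$ in a neighborhood $\nu$ of $K_0$ that misses $\Gamma$. In the complement of $K_0'$, the link $\Gamma$ still has matrix $A$. Also $\lambda(\gamma_a,c_l)=0$, since $c_l$ bounds a disk in $\nu\setminus K_0'$.

Band-sum each $\gamma_a$ with parallel copies of the circles $c_l$, taken in distinct nearby levels, to obtain a framed curve $\gamma_a'$ whose lift is the band sum
\[
    \tilde\gamma_a+\sum_i(XT^{-1})_{ai}\,\tilde x_i+\sum_iY_{ai}\,\tilde y_i.
\]
Each monomial $\pm t^e$ uses one copy. The orientation of the copy gives the sign, and winding the connecting band around a meridian of $K_0'$ gives the exponent. We choose the connecting bands to be disjoint, to miss $L_0$ and the $\beta_l$, and to meet $\Gamma$ and the flat disks of the copies only at their ends. By Lemma \ref{circles} and sesquilinearity, the new link $\Gamma'$ has matrix $A+z_nXY^*+\overline{z_n}\,YX^*$ in the complement of $K_0'$.

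The flat disks are disjoint and miss $L_0$. Retracting across them and along the connecting bands is a framed isotopy from $\Gamma'$ to $\Gamma$ in $S^3\setminus L_0$. Hence surgery on $\Gamma'$, like surgery on $\Gamma$, turns $(S^3,L_0)$ into $(S^3,S_{2k+1,n}(K))$. The bands $\beta_l$ miss $\Gamma'$, so they survive the surgery and define a fusion $K'$ of $S_{2k+1,n}(K)$. This knot has the surgery presentation $(K_0',\Gamma')$, and Lemma \ref{presentation}(a) gives its Alexander polynomial.
\end{proof}

\section{Satellites and exact shaking numbers}\label{sec:cables}

Let $H=\begin{psmallmatrix}0&I_h\\I_h&0\end{psmallmatrix}$, so that $H^2=I$. We first find a suitable presentation of the companion. The Seifert-matrix step below is the vanishing-Arf argument of \cite[Section 8]{FMNOPR}, in the form given in \cite[Lemma 4.1]{Shen}. Related surgeries on Hopf links appear in \cite{McCoy}, following Livingston, and four-dimensional counterparts of the lemma appear in \cite{CN,FL24}.

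\begin{lemma}\label{hopf}
    If $\Arf(J)=0$ and $h=\galg(J)$, then $J$ has a surgery presentation whose $2h\times2h$ matrix $A$ satisfies $A(1)=H$.
\end{lemma}

\begin{proof}
Choose a Seifert surface $F$ for $J$, with Seifert form $V$, and a subgroup $M\subset H_1(F;\Z)$ of corank $2h$ on which the restriction $V_M$ satisfies $\det(tV_M-V_M^T)\doteq1$. The intersection form $V-V^T$ is unimodular on $M$, so $H_1(F;\Z)=M\oplus M^\perp$. The quadratic form $V(v,v)\bmod2$ has Arf invariant zero on $M$, because $\det(V_M+V_M^T)\equiv\pm1\pmod8$ \cite{Levine66}. By additivity, it has Arf invariant zero on $M^\perp$. Since $\mathrm{Sp}_{2h}(\Z)\to\mathrm{Sp}_{2h}(\Z/2\Z)$ is onto, $M^\perp$ has a symplectic basis $a_i,b_i$ with every $V(a_i,a_i)$ even.

Use the basis formed by the $a_i$, then a basis of $M$, then the $b_i$. The top-left $h\times h$ block of $V$ is symmetric with even diagonal, so the first $h$ rows of $V$ have the form $(R+R^T\mid R')$ with $R,R'$ integral. Set
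\[
    W^T=\begin{pmatrix}I_h&0\\R&R'\end{pmatrix},\qquad
    V_0=V-WHW^T=V-\begin{pmatrix}R+R^T&R'\\(R')^T&0\end{pmatrix}.
\]
The first $h$ rows of $V_0$ vanish and $V_0-V_0^T=V-V^T$. Therefore
\[
    tV_0-V_0^T=\begin{pmatrix}0&0&I_h\\0&tV_M-V_M^T&*\\-tI_h&*&*\end{pmatrix},
\]
and its determinant is a unit.

Take a split union of $h$ zero-framed Hopf links in a ball away from $F$, ordered and oriented to have linking matrix $H$. View $F$ as a disk with bands. Isotope the link through the bands until the linking numbers of its components with the basis of $H_1(F;\Z)$ are the columns of $W$. Surgery on this link returns $S^3$. It changes the linking number of any two curves by $-\ell_1H^{-1}\ell_2^T$, where the rows $\ell_1,\ell_2$ list their linking numbers with its components \cite{Hoste}. Thus $F$ becomes a surface with Seifert matrix $V_0$, and its boundary $J_0$ has Alexander polynomial one.

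Let $\Gamma$ consist of the zero-framed meridians of the Hopf-link components, viewed in the new $S^3$. Surgery on $\Gamma$ undoes the first surgery and turns $J_0$ into $J$. The components of $\Gamma$ miss $F$, so they have linking number zero with $J_0$. By the same formula, their linking matrix is $-H^{-1}=-H$. Reversing the first $h$ components changes it to $H$.
\end{proof}

Next we make \eqref{eq:move} invertible at framing one, where $z_1=(1-t)^2$ and $\overline{z_1}=t^{-2}z_1$.

\begin{lemma}\label{matrix}
    Let $A$ be a Hermitian matrix over $\Lambda$ with $A(1)=H$. There are $2h\times h$ matrices $X,Y$ over $\Lambda$ such that $A+z_1XY^*+\overline{z_1}\,YX^*$ is invertible over $\Lambda$.
\end{lemma}

\begin{proof}
All congruences are modulo $z_1$. The diagonal entries of $A-H$ are symmetric and vanish at $t=1$, so they are integer combinations of the polynomials $(t^j-1)+(t^{-j}-1)$. Hence $A=H+B+B^*$ for an upper triangular matrix $B$ with $B(1)=0$. Write $BH\equiv(t-1)\sum m_{ij}e_{ij}$, where $m_{ij}\in\Z$ and the $e_{ij}$ are the matrix units. Each $I+(t-1)e_{ij}$ has determinant $1$ or $t$. So the product
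\[
    G=\prod_{i,j}\bigl(I+(t-1)e_{ij}\bigr)^{m_{ij}},
\]
taken in any order, is invertible over $\Lambda$, and $Q=G-I$ satisfies $Q\equiv BH$. With $H_0=\begin{psmallmatrix}0&I_h\\0&0\end{psmallmatrix}$, expanding $GHG^*$ gives
\[
    A=GHG^*+N+N^*,\qquad N=B-QH-QH_0Q^*.
\]
Here $N\equiv0$, since $QH\equiv B$ and $Q(1)=0$. We can therefore write $N=z_1G\begin{psmallmatrix}N_1&N_2\\N_3&N_4\end{psmallmatrix}G^*$ with $h\times h$ blocks over $\Lambda$. Take
\[
    X=-G\begin{pmatrix}I_h\\0\end{pmatrix},\qquad Y^*=\bigl(N_1\mid N_2+t^{-2}N_3^*\bigr)G^*.
\]
Then $A+z_1XY^*+\overline{z_1}\,YX^*=G\begin{psmallmatrix}0&I_h\\I_h&*\end{psmallmatrix}G^*$, which is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-satellites}]
Let $h=\galg(J)$, and take $A$, $X$, $Y$ from Lemmas \ref{hopf} and \ref{matrix}. By Lemma \ref{presentation}(b), $P(J)$ has a surgery presentation with matrix $A(t^w)$. Both $1-t$ and $1-t^n$ divide $1-t^w$ in $\Lambda$, so $z_1(t^w)=z_nf$ for some $f\in\Lambda$. Apply Proposition \ref{fusion} to $P(J)$ with the matrices $fX(t^w)$ and $Y(t^w)$. The resulting matrix is the invertible matrix of Lemma \ref{matrix} with $t^w$ in place of $t$. Thus $S_{2h+1,n}(P(J))$ has a fusion with Alexander polynomial one, and Lemma \ref{sphere} gives the sphere.
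\end{proof}

The exact values now follow as in \cite{Shen}. We use two facts about Levine-Tristram signatures at a point $\xi\in S^1$. The first is Litherland's formula $\sigma_{P(J)}(\xi)=\sigma_{P(U)}(\xi)+\sigma_J(\xi^w)$ for $\xi$ a root of unity \cite[Theorem 2]{Litherland}. The second is the bound $|\sigma_K(\xi)|\le2\gfour(K)$, valid whenever $\Delta_K(\xi)\ne0$ \cite[Theorem 1.4]{Powell}.

\begin{proof}[Proof of Theorem \ref{realization}]
Up to mirroring, $5_2$ has Seifert matrix $\begin{psmallmatrix}-1&1\\0&-2\end{psmallmatrix}$, whose symmetrization is definite with determinant $7$. Hence, for either handedness, $K=K_{n,k}$ is the $(|n|,\pm1)$-cable of a knot $J$ with
\[
    \Arf(J)=0,\qquad|\sigma_J(-1)|=2k,\qquad\galg(J)\le g_3(J)\le k.
\]
The pattern is unknotted and has winding number $|n|$. At $\xi=e^{\pi i/|n|}$ we have $|\Delta_K(\xi)|=|\Delta_J(-1)|=7^k\ne0$ and $|\sigma_K(\xi)|=2k$, so $\gfour(K)\ge k$.

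Theorem \ref{main-satellites} gives a generating sphere $S$ with complement group $\Z/|n|\Z$ and $2\galg(J)+1$ cocore intersections. By Lemma \ref{profile},
\[
    k\le\gfour(K)\le\galg(J)\le k.
\]
Thus $\gfour(K)=k$, the sphere $S$ meets $C$ in $2k+1$ points, and every $(g,r)\in\cP_n(K)$ has $g+r\ge k$. Conversely, the moves of Lemma \ref{profile} lead from $(0,k)$ to $(\max\{k-r,0\},r)$ for every $r\ge0$, and then to every pair with $g+r\ge k$. In particular $\shn_n(K)=2k+1$, and $S$ attains it.
\end{proof}

\section{Scope of the method and a further question}\label{sec:scope}

The substitution argument does not depend on starting at framing one. If \eqref{eq:move} can be made invertible for $J$ at framing $n'$, then it can be made invertible for $P(J)$, with the same $k$, at every framing $n$ dividing $wn'$. This is because $z_n$ divides $z_{n'}(t^w)$. It is the counterpart of the lifting theorem \cite[Theorem 3.4]{Shen}, with no isotropy hypothesis. Shen's signature obstruction \cite[Theorem 1.3]{Shen} is independent of the upper bounds, and we have not revisited it.

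The move \eqref{eq:move} does not change $\det A$ modulo $z_n$. So it can produce a sphere only when $\Delta_K$ is congruent to some $\pm t^j$ modulo $z_n$; compare \cite[Proposition 6.1]{Shen}. It does not settle the following question.

\begin{question}
    Suppose that $X_n(K)$ contains a generating sphere with cyclic complement group. Must $\shn_n(K)\le2\galg(K)+1$?
\end{question}

\end{document}
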